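\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\bE{\mathbf{E}}
\newcommand\bF{\mathbf{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\sA{\mathsf{A}}
\newcommand\sC{\mathsf{C}}
\newcommand\sG{\mathsf{G}}
\newcommand\sJ{\mathsf{J}}
\newcommand\eps{\varepsilon}
\newcommand\HS{\mathrm{HS}}
\newcommand\pl{\preccurlyeq}
\newcommand\pg{\succcurlyeq}
\DeclareMathOperator\nrd{nrd}
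\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}

\title{Cloning Hecke eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum money scheme of Kane, Sharif and Silverberg is built from joint eigenvectors of the Brandt matrices of a large prime level $N$. We show that almost every such eigenvector can be cloned in quantum time $N^{1/6+\eps}$. The generic attack on the scheme takes time $N^{1/2+o(1)}$, and every black-box attack needs $N^{1/3-o(1)}$ queries. Thus Brandt operators are easier to attack than black boxes by a power of $N$. The algorithm first prepares a weight two newform as a quantum state, which takes time $N^\eps$. It then carries out the Jacquet--Langlands correspondence by way of closed geodesics and Gross points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum money from commuting operators}
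Public-key quantum money consists of states that anybody can verify but nobody can copy efficiently \cite{Aa}. In the scheme of Kane \cite{Ka} and Kane--Sharif--Silverberg \cite{KSS}, one fixes commuting operators on a space of large dimension $h$. A note is a state $\phi\otimes\phi$, where $\phi$ is a joint eigenvector, and its serial number is the list of eigenvalues. A random note is easy to mint, by measuring the eigenvalues on a maximally entangled state. Security rests on the difficulty of producing $\phi\otimes\phi\otimes\phi$ for any joint eigenvector \cite[Problem~3.1]{KSS}.

The birthday paradox solves this problem with $O(h^{1/2})$ mintings. An algorithm that treats the operators as black boxes needs $\gg(h/\log h)^{1/3}$ queries \cite[Th.~4.1]{KSS}. The scheme is instantiated with Hecke operators on a definite quaternion algebra, on the premise that the problem is then not much easier than for black boxes \cite[\S1.1]{KSS}. Several ways of exploiting the arithmetic, including modular forms, are examined in \cite[\S7]{KSS} and found unlikely to succeed. Bilyk--Doliskani--Gong \cite{BDG} reduced cloning to a problem of linear algebra, and the same eigenstates are used in \cite{MDJ} to sample supersingular elliptic curves. As far as we know, it has remained open whether any attack beats the black-box bound. We show that one does.

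\subsection{Brandt matrices}
Let $N$ be a large prime, $B$ the rational quaternion algebra ramified at $N$ and $\infty$, and $\cO\subset B$ a maximal order. Let $\cX$ be the set of left ideal classes of $\cO$, so that $|\cX|=N/12+O(1)$. For $x\in\cX$, let $I_x$ be a representative with right order $\cO_x$, and put $w_x:=|\cO_x^\times|/2\leq3$. Let $\beta_n(x,y)$ count the left ideals $J\subset I_x$ in the class $y$ with $\nrd J=n\nrd I_x$. The matrices
\[T_n(x,y):=(w_y/w_x)^{1/2}\beta_n(x,y)\]
are symmetric and commute. By Eichler's theorem \cite{Gr}, an orthonormal eigenbasis of $\CC^\cX$ consists of an Eisenstein vector and one real vector $\phi_f$ for each newform
\[f(z)=\sum_{n\geq1}a_f(n)e(nz)\in S_2(\Gamma_0(N)),\qquad a_f(n)=\sqrt n\,\lambda_f(n),\qquad a_f(1)=1.\]
We have $T_n\phi_f=a_f(n)\phi_f$, and the notes of the scheme are the states $\phi_f\otimes\phi_f$.

A statement holds for \emph{almost all} $f$ if it has $O(N\exp(-\frac12\sqrt{\log N}))$ exceptions. Time is the number of elementary classical and quantum operations, and errors in states are measured in trace distance.

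\subsection{Main results I: the exponent 1/6}
Our main result recovers an eigenstate from a few of its eigenvalues.

\begin{theorem}\label{thm1}
For every $\eps>0$ there is a quantum algorithm, running in time $O_\eps(N^{1/6+\eps})$ and space $O_\eps(N^\eps)$, with the following property for every prime $N$ and almost all $f$. Given the numbers $a_f(\ell)$ for primes $\ell\leq N^\eps$, each to within $N^{-1/6-\eps}$, it outputs $\phi_f$ with error at most $1/N$.
\end{theorem}

This input can be read off from one copy of $\phi_f$.

\begin{corollary}\label{cor1}
Both of the following can be done in quantum time $O_\eps(N^{1/6+\eps})$.
\begin{enumerate}
\item[(a)] For almost all $f$, one can turn $\phi_f$ into $\phi_f\otimes\phi_f$ with error $O(1/N)$. In particular, almost every note can be forged.
\item[(b)] With probability $1-o(1)$, one can produce a state $\phi_f\otimes\phi_f\otimes\phi_f$ from scratch.
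\end{enumerate}
\end{corollary}

\begin{remark}
The running time is still exponential in $\log N$, so we do not refute security against polynomial-time adversaries. Asymptotically, a security level of $2^\lambda$ now requires $N$ to have $6\lambda$ bits, whereas $3\lambda$ bits suffice against black-box attacks.
\end{remark}

\begin{remark}
We use the recent theorem of \cite{OAI} that no Dirichlet $L$-function vanishes for $\Re s>7/8$. It enters only through the character sum bound \eqref{Z}. Theorems~\ref{thm2} and \ref{thm3} below do not depend on it.
\end{remark}

\subsection{Main results II: short and long amplifiers}
A much simpler algorithm already passes the black-box bound, and it needs less precise input.

\begin{theorem}\label{thm2}
Theorem~\ref{thm1} also holds with running time $O_\eps(N^{1/4+\eps})$ and input precision $N^{-\eps}$.
\end{theorem}

Here we prepare the kernel of an amplifier $\sum_n\lambda_f(n)T_n$, in the sense of \cite{DFI,IS}, as a state in $\CC^\cX\otimes\CC^\cX$. This is possible while the kernel is sparse, that is, for $n\leq\sqrt N$. To single out $f$ one needs $n$ up to about $N$; amplifiers of such full length occur in work on sup-norms \cite{KS,BHMM}. On the modular curve we can reach the full length.

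\begin{theorem}\label{thm3}
For every $\eps>0$ there is a quantum algorithm, running in time $O_\eps(N^\eps)$, with the following property for almost all $f$ and all $N^{-1}\leq\delta\leq N^{-\eps}$. Given the Fricke eigenvalue of $f$, and the numbers $a_f(\ell)$ for primes $\ell\leq N^\eps$ to within $\delta$, it outputs the state proportional to
\[\sum_{n\geq1}\lambda_f(n)e^{-\pi n/N}|n\rangle\]
with error $O_\eps(\delta N^\eps)$.
\end{theorem}

The output involves eigenvalues at large primes, which are not part of the input. We obtain them by imposing modularity as a linear system, as in Hejhal's algorithm \cite{He}. A smoothing argument like that of \cite{BSV}, combined with Selberg's eigenvalue bound, shows that the system is well conditioned.

\subsection{A passage through weight 3/2}
It remains to pass from $f$ to $\phi_f$. The coefficients $c_f(D)$ of the associated form of weight $3/2$ have two descriptions. By Kohnen's formula they are integrals of $f$ over closed geodesics, and by Gross's formula they are sums of $\phi_f$ over special points. Each description is a matrix that takes about $N$ values as input and adds about $\sqrt D$ of them to get $c_f(D)$.

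For $D\asymp N^{2/3}$, a typical input is used for very few $D$, and these can be found by reducing a lattice of rank three. Both matrices can therefore be applied with amplitude about $N^{-1/6}$. We apply the first and then the adjoint of the second. The intermediate state is close to a singular vector for the second step, so the two costs add rather than multiply.

\subsection{Notation}
We fix a large even integer $k\geq12$ and put
\[P:=N^{1/k},\qquad X:=N^{2/3}.\]
Implied constants may depend on $k$, but the exponent in $P^{O(1)}$ is absolute. The theorems follow by taking $k$ large in terms of $\eps$. We write $U\pl V$ if $U\ll_\eta N^\eta V$ for every $\eta>0$. The letter $\ell$ denotes a prime, $\cP$ is the set of primes in $(P/2,P]$, and $\cN_j$ is the set of products of $j$ distinct elements of $\cP$. For an odd prime $D$ we put $\chi_D:=(\frac{\cdot}{D})$. The \emph{sign} of $f$ is its Fricke eigenvalue $\vartheta$, so that $f(-1/Nz)=\vartheta Nz^2f(z)$. Finally, $\|f\|^2:=\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2\,dx\,dy$.

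\section{Preliminaries}

\subsection{Block encodings}
We recall the quantum tools that we need, following \cite{GSLW}. Call a computation \emph{cheap} if it takes time $\ll P^{O(1)}$. All index sets below are cheaply recognizable sets of bit strings. Factoring integers, or polynomials over finite fields, is cheap on a quantum computer. As the answer is unique, it can be used inside reversible computations.

We say that a matrix $M$ \emph{has scale} $\alpha$ if $M/\alpha$ is the block of a cheap unitary circuit obtained by setting all ancillas to zero. Errors $N^{-A}$ are allowed, provided that the constant $A$ can be taken arbitrarily large. Our algorithms call at most $N$ circuits, so we ignore such errors. Scales multiply under products and add under sums. An average of $N^{O(1)}$ matrices of scale $\alpha$, given by one controlled circuit, has scale $\alpha$. A vector is regarded as a matrix with one column.

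\begin{lemma}\label{sparse}
Let $\Omega$ be a finite set with injections
\[\omega\mapsto(r(\omega),i(\omega))\in\mathcal R\times\mathcal I,\qquad\omega\mapsto(c(\omega),j(\omega))\in\mathcal C\times\mathcal J\]
and weights $a(\omega)$ with $|a(\omega)|\leq a_0$. Suppose that one can cheaply recognize both images, pass between them in both directions, compute $a(\omega)$, and prepare the uniform superpositions over $\mathcal I$ and $\mathcal J$. Then $\sum_\omega a(\omega)|r(\omega)\rangle\langle c(\omega)|$ has scale $a_0(|\mathcal I||\mathcal J|)^{1/2}$.
\end{lemma}

\begin{proof}
Adjoin the uniform superposition over $\mathcal J$, and flag the pairs $(c,j)$ outside the image. Compute $(r,i)$, and erase $(c,j)$ with the inverse map. Rotate an ancilla so that its zero state has amplitude $a(\omega)/a_0$. Finally undo the preparation of the uniform superposition over $\mathcal I$.
\end{proof}

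The next lemma is the threshold projector of \cite{GSLW}.

\begin{lemma}\label{projector}
Let $K$ be positive semidefinite of scale $P^{O(1)}$, with no eigenvalue in $[\gamma,2\gamma]$ for a given $\gamma\geq P^{-O(1)}$. Then the spectral projection of $K$ for $[0,\gamma)$ has scale $O(1)$.
\end{lemma}

We use amplitude amplification in a form that needs only one copy of the input (cf.\ \cite{MW,GSLW}).

\begin{lemma}\label{amplify}
Let $M=\sigma uv^*$ have scale $\alpha$, where $u$ and $v$ are unit vectors, and let $0<\sigma_0\leq\alpha$. There is a procedure with $O(\alpha/\sigma_0)$ cheap steps which takes a state $\psi$, and either reports failure or outputs $u$. If $\sigma\geq\sigma_0$, it succeeds with probability at least $|\langle v,\psi\rangle|^2/4$.
\end{lemma}

\begin{proof}
Doubling $\alpha$, we may assume that $\sin\theta:=\sigma/\alpha\leq1/2$. Let $U$ be the circuit, $\Pi$ the projection onto zero ancillas, and $\Pi':=U^*\Pi U$. The reflections $2\Pi-1$ and $2\Pi'-1$ preserve the plane spanned by $v$ and $U^*u$, where their product is a rotation by $2\theta$. The part of $\psi$ orthogonal to $v$ is fixed by $\Pi$ and killed by $\Pi'$.

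Apply $(2\Pi-1)(2\Pi'-1)$ exactly $j$ times, then apply $U$, and measure the ancillas. The outcome zero leaves the state $u$, and it has probability $\sin^2((2j+1)\theta)|\langle v,\psi\rangle|^2$. If $m\geq1/\sin2\theta$, the first factor has mean at least $1/4$ over $0\leq j<m$ \cite{BBHT}. So we choose $j$ at random.
\end{proof}

\subsection{Eigenvalues at small primes}
We have $\|f\|^2\ll N(\log N)^3$. Hence the large sieve \cite[Th.~1]{DFI} gives
\begin{equation}\label{LS}
\sum_f\Bigl|\sum_{n\leq Z}c_n\lambda_f(n)\Bigr|^2\ll(N+Z)(\log N)^{O(1)}\sum_{n\leq Z}|c_n|^2,\qquad Z\leq N^2.
\end{equation}

\begin{lemma}\label{typical}
Almost all $f$ have the following two properties.
\begin{enumerate}
\item[(a)] For each fixed $j$ we have $\sum_{n\in\cN_j}\lambda_f(n)^2\pg P^j$.
\item[(b)] For each newform $g\neq f$ there is an $\ell\in\cP$ with $|a_f(\ell)-a_g(\ell)|\geq1$.
\end{enumerate}
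\end{lemma}

\begin{proof}
By $\lambda_f(\ell)^2=1+\lambda_f(\ell^2)$ and \eqref{LS}, we have $\sum_{\ell\in\cP}\lambda_f(\ell)^2\geq|\cP|/2$ with $\pl N/P$ exceptions, which we discard. Raise this to the $j$-th power. As $|\lambda_f(\ell)|\leq2$, the terms with a repeated prime contribute $O_j(|\cP|^{j-1})$. This proves (a).

For (b) we argue as Duke--Kowalski \cite{DK}. If $g$ violates (b), then $\sum_{\ell\in\cP}\lambda_f(\ell)\lambda_g(\ell)\geq|\cP|/3$, and so
\begin{equation}\label{close}
\sum_{n\in\cN_j}\lambda_f(n)\lambda_g(n)\pg P^j.
\end{equation}
As the level is prime, $f$ and $g$ are neither dihedral nor twists of each other. By \cite[Th.~M]{Ra}, the product $\pi=f\boxtimes g$ is a self-dual cuspidal representation of $\mathrm{GL}_4$. It determines the set $\{f,g\}$. Indeed, its exterior square is $\mathrm{sym}^2f\boxplus\mathrm{sym}^2g$, and the symmetric square determines a form up to twist \cite[Th.~4.1.2]{Ra}.

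For $\pi\neq\pi'$, the function $L(s,\pi\times\pi')$ is entire and has conductor $N^{O(1)}$. Deligne's bound and a contour shift give
\[\sum_{N\nmid n}\mu(n)^2\lambda_\pi(n)\lambda_{\pi'}(n)e^{-n/Z}\ll N^AZ^{3/4}\]
for an absolute integer $A$. Take $Z=P^j=N^{8A}$, and suppose that $H$ representations $\pi$ arise. Summing \eqref{close} over them and applying Cauchy--Schwarz in $n$, we get $H^2Z^2\pl Z(HZ+H^2Z^{7/8})$. Hence $H\pl1$.
\end{proof}

\subsection{Computing with ideal classes}\label{ideals}
Each ideal class has a canonical representative, computable in polynomial time by lattice reduction, and the uniform superposition over $\cX$ can be prepared in polynomial time \cite[\S6]{KSS}. For $\ell\leq P$ we can cheaply list the nonzero entries in any row or column of $T_\ell$. So $T_\ell$ has scale $P^{O(1)}$ by Lemma~\ref{sparse}.

From now on $f$ satisfies Lemma~\ref{typical}, and we are given real numbers $\tilde a_\ell$ with
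\begin{equation}\label{input}
|\tilde a_\ell-a_f(\ell)|\leq\delta\leq1/P,\qquad\ell\in\cP.
\end{equation}
The matrix $\sum_{\ell\in\cP}(T_\ell-\tilde a_\ell)^2$ has eigenvalue at most $1/P$ on $\phi_f$. Its other eigenvalues, including the Eisenstein one, are at least $1/2$. By Lemma~\ref{projector}, the projection
\[\Pi_f:=\phi_f\phi_f^*\]
has scale $O(1)$.

For $j\leq k$, let $\Lambda_j:=(\lambda_f(n))_{n\in\cN_j}$. Let $\tilde\Lambda_j$ be the approximation obtained from \eqref{input} by multiplicativity. Then $\|\tilde\Lambda_j-\Lambda_j\|\ll P^{j/2-1}$, and $\tilde\Lambda_j$ has scale $O(P^{j/2})$ by Lemma~\ref{sparse}.

\subsection{Quadratic twists}
By the zero-free half-plane of \cite{OAI} and the explicit formula, every non-principal character $\chi$ modulo $m$ satisfies
\begin{equation}\label{Z}
\sum_{\ell\leq Y}\chi(\ell)\ll Y^{7/8}(\log mY)^2.
\end{equation}
Fix a sign $\vartheta$. For $a\in\{1,3\}$ and $P\leq Y\leq X$, put
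\[\cD_a(Y):=\{D\text{ prime}:Y<D\leq2Y,\ D\equiv a\ (\mathrm{mod}\ 4),\ \chi_D(-N)=-\vartheta\}.\]
This set has $\asymp Y/\log Y$ elements by \eqref{Z}. If $f$ has sign $\vartheta$ and $D\in\cD_a(Y)$, then $f\otimes\chi_D$ has root number $1$, and its central value is
\[L_f(D)=2\sum_{n\geq1}\frac{\lambda_f(n)\chi_D(n)}{\sqrt n}\exp\Bigl(-\frac{2\pi n}{D\sqrt N}\Bigr).\]

\begin{lemma}\label{twists}
Given $a$ and $Y$, the mean of $L_f(D)$ over $D\in\cD_a(Y)$ is at least $1/\log N$ for almost all $f$ of sign $\vartheta$.
\end{lemma}

\begin{proof}
Write the mean as $2\sum_n\lambda_f(n)s(n)n^{-1/2}$, where $|s(n)|\leq1$. The terms with $n>Y\sqrt N(\log N)^2$ or $n=N$ are negligible. Put $W:=\exp(\sqrt{\log N})$. We bound three parts of the sum in mean square over $f$, using \eqref{LS}.

For non-squares $n<N$, we have $s(n)\pl Y^{-1/8}$ by \eqref{Z} and partial summation. These terms have mean square $\pl Y^{-1/4}$.

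For $Z\geq N$, the P\'olya--Vinogradov inequality gives $\sum_{Z<n\leq2Z}|s(n)|^2\pl Z/Y+Y$. So the terms with $n>N$ have mean square $\pl N^{-1/2}+Y/N\ll N^{-1/3}$.

The squares $n<N$ with a prime factor above $W$ have mean square $\ll(\log N)^{O(1)}/W$.

Hence all three parts are $O(1/\log N)$ for almost all $f$. There remain the terms $n=m^2<N$ where all prime factors of $m$ are at most $W$. For $m\leq N^{1/4}$ we have $s(m^2)=1+O(1/Y)$. By Rankin's trick, the sum of $|\lambda_f(m^2)|/m$ over all such $m>N^{1/4}$ is $O(W^{-1/5})$. Up to an error $O(W^{-1/5})$, the remaining terms therefore give twice
\[\prod_{\ell\leq W}\sum_{j\geq0}\frac{\lambda_f(\ell^{2j})}{\ell^j}=\prod_{\ell\leq W}\frac{1+1/\ell}{|1-\alpha_\ell^2/\ell|^2}\geq\prod_{\ell\leq W}\Bigl(1+\frac1\ell\Bigr)^{-1}\gg\frac1{\sqrt{\log N}},\]
where $\alpha_\ell$ is a Satake parameter of $f$, of modulus one.
\end{proof}

\subsection{Two period matrices}\label{periods}
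Let $\cD:=\cD_3(X)$, $q\in\cD_1(P)$ and $d\in\cD_3(P)$. For $D\in\cD$, the prime $N$ is inert in $\QQ(\sqrt{-qD})$ and split in $\QQ(\sqrt{dD})$.

For $x\in\cX$, let $S_x:=\{v\in\ZZ+2\cO_x:\tr v=0\}$ be the Gross lattice. It has covolume $2N$ with respect to $\nrd$. We attach a sign $\omega_q(x,v)$ to each $v\in S_x$ of norm $qD$. Replace $I_x$ by an equivalent integral ideal $I$ of norm prime to $q$, and conjugate $v$ accordingly. Under a fixed isomorphism $\cO/q\cO\simeq\mathrm M_2(\FF_q)$, the element $v$ reduces to a nonzero nilpotent matrix, which is $\mathrm{SL}_2(\FF_q)$-conjugate to some $\left(\begin{smallmatrix}0&r\\0&0\end{smallmatrix}\right)$. Then $\omega_q(x,v):=\chi_q(r\nrd I)$ is independent of the choices of $I$ and $r$, and it is cheap to compute. Define the $\cX\times\cD$ matrix
\[\sG_q(x,D):=w_x^{-1/2}\sum_{v\in S_x,\ \nrd v=qD}\omega_q(x,v).\]

Now let $\Gamma:=\mathrm{PSL}_2(\ZZ)$ and $\rho:=e^{2\pi i/3}$. We identify the coset $\Gamma_0(N)g$ with the point $s=g^{-1}\infty\in\PP^1(\FF_N)$. For $F\in S_2(\Gamma_0(N))$ put
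\[F_s:=F|_2g,\qquad e_F(s):=\int_\rho^{\rho+1}F_s(z)\,dz.\]
The mean value inequality, applied in a fixed neighborhood of the path, gives
\begin{equation}\label{trace}
\|e_F\|\ll\|F\|.
\end{equation}
Call an integral binary quadratic form $Q=[a,b,c]$ \emph{simple} if $a>0>c$. If $Q$ has discriminant $dD$, let $\omega_d(Q):=\chi_d(r)$, where $r$ is any value of $Q$ prime to $d$. Define the $\cD\times\PP^1(\FF_N)$ matrix
\[\sC_d(D,s):=\sum_{\substack{Q\text{ simple},\ \mathrm{disc}\,Q=dD\\Q(s)\equiv0\ (\mathrm{mod}\ N)}}\omega_d(Q).\]

By \cite{Ko1}, Kohnen's space of cusp forms of weight $3/2$ and level $4N$ contains a unique line with the Hecke eigenvalues of $f$. Let $\sum_nc_f(n)e(nz)$ be a generator with real coefficients, and put $\mathbf c_f:=(c_f(D))_{D\in\cD}$.

\begin{lemma}\label{formulae}
If $f$ has sign $\vartheta$, then $\sG_q^*\phi_f$ and $\sC_de_f$ are scalar multiples of $\mathbf c_f$. Moreover, with absolute implied constants,
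\[|(\sG_q^*\phi_f)(D)|^2\asymp\frac{\sqrt{qD}\,L_f(q)L_f(D)}{\|f\|^2},\qquad|(\sC_de_f)(D)|^2\asymp\sqrt{dD}\,L_f(d)L_f(D).\]
\end{lemma}

\begin{proof}
The assertions on $\sG_q$ are the twisted form of Gross's theorem \cite{Gr}, due to Mao, Rodriguez-Villegas and Tornar\'ia \cite{MRT,Ma}; see also \cite{ST}. It states that the $(\sG_q^*\phi_f)(D)$ are coefficients of a weighted theta series in Kohnen's space with the Hecke eigenvalues of $f$, and that the first displayed formula holds with a fixed constant.

Let $r_f(D):=\sum_Q\omega_d(Q)\int_{C_Q}f(z)\,dz$. Here $Q=[a,b,c]$ runs over the $\Gamma_0(N)$-classes of forms of discriminant $dD$ with $N\mid a$, and $C_Q$ is the oriented closed geodesic of $Q$. By \cite[Th.~3 and Cor.~1]{Ko2}, there is a number $\kappa_f>0$ such that, up to absolute nonzero constants,
\[r_f(D)=\kappa_fc_f(d)c_f(D),\qquad\kappa_fc_f(m)^2=\sqrt m\,L_f(m)\quad\text{for }m\in\{d,D\}.\]
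So it suffices to show that $r_f=\sC_de_f$. This is a familiar reduction (cf.\ \cite{Sk}).

The $\Gamma$-translates of the arc from $\rho$ to $\rho+1$ form the tree dual to the Farey tessellation, and $\Gamma$ acts simply transitively on its oriented edges. Deform the geodesic of $Q$ to a path in this tree. The path uses the edge indexed by $g$ exactly when the geodesic of $Q\circ g$ crosses the imaginary axis from left to right, that is, when $Q\circ g$ is simple. This edge contributes $e_f(g^{-1}\infty)$ to the integral. Finally, $(Q,g)\mapsto(Q\circ g,g^{-1}\infty)$ is a bijection from the $\Gamma_0(N)$-classes of such pairs to the pairs in the definition of $\sC_d$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Consider the matrix $\sA((x,y),n):=T_n(x,y)$, with columns indexed by $n\in\cN_{k/2}$. These $n$ satisfy $\sqrt N\ll n\leq\sqrt N$. We have $\sA^*(\phi_f\otimes\phi_f)=(a_f(n))_n$, so Lemma~\ref{typical}(a) gives
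\begin{equation}\label{signal}
\langle\phi_f\otimes\phi_f,\sA\Lambda_{k/2}\rangle=\sum_{n\in\cN_{k/2}}\sqrt n\,\lambda_f(n)^2\pg N^{3/4}.
\end{equation}
Put $m(x,y):=\sum_{n\leq\sqrt N}\beta_n(x,y)$. Let $\sA'$ be obtained from $\sA$ by setting to zero the rows with $m(x,y)>P$.

We apply Lemma~\ref{sparse} to the pairs $(x,J)$ that contribute to $\sA'$. Given $n$, such a pair is specified by $x$ and, for each $\ell\mid n$, one of the $\ell+1$ subideals of $I_x$ of relative norm $\ell$. This is an index set of size $O(N^{3/2})$. Given $(x,y)$, the ideals $J$ correspond to short vectors in the rank four lattice $I_y^{-1}I_x$, up to units. We can cheaply list them, or detect that there are more than $P$. Thus $\sA'$ has scale $O(N^{3/4}P^{1/2})$.

Next we bound the discarded rows. By the spectral decomposition and \eqref{LS},
\[\sum_{x,y}m(x,y)^2\ll\Bigl(\sum_{n\leq\sqrt N}\sigma_1(n)\Bigr)^2+\sum_f\Bigl(\sum_{n\leq\sqrt N}a_f(n)\Bigr)^2\pl N^2.\]
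So the sum of $m(x,y)$ over the discarded rows is $\pl N^2/P$. For $r\leq\sqrt N$, Eichler's trace formula \cite[Prop.~1.9]{Gr} gives $\tr T_{r^2}-(N-1)/12\pl r^2$. As $T_n^2=\sum_{e\mid n}eT_{n^2/e^2}$, we infer that
\[\sum_{x,y}\bigl(T_n(x,y)^2-\beta_n(x,y)\bigr)=\tr T_n^2-\sigma_1(n)|\cX|\pl n^2.\]
Each term on the left equals $\beta_n(x,y)(\beta_n(y,x)-1)$ and is nonnegative. Therefore
\[\|\sA-\sA'\|_\HS^2\pl N^2/P+N^{3/2}\ll N^2/P.\]

By Bessel's inequality, almost all $f$ satisfy $\|(\sA-\sA')^*(\phi_f\otimes\phi_f)\|\leq N^{1/2}P^{-1/4}$. For these $f$, the lower bound \eqref{signal} persists with $\sA'\tilde\Lambda_{k/2}$ in place of $\sA\Lambda_{k/2}$. Hence
\[(\Pi_f\otimes\Pi_f)\sA'\tilde\Lambda_{k/2}\]
is a multiple of $\phi_f\otimes\phi_f$ of norm $\pg N^{3/4}$ and scale $O(NP^{1/2})$. Lemma~\ref{amplify}, repeated $O(\log N)$ times, produces $\phi_f\otimes\phi_f$ in time $N^{1/4}P^{O(1)}$ and space $P^{O(1)}$. This proves Theorem~\ref{thm2}.

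\section{Proof of Theorem~\ref{thm3}}

\subsection{The defect of a Fourier series}
Let $M:=N\lceil P\rceil$. To $\xi\in\CC^M$ we attach the polynomial
\begin{equation}\label{parseval}
F(z):=\sum_{n\leq M}\xi_n\sqrt{4\pi n}\,e^{\pi n/N}e(nz),\qquad\text{so that}\qquad\int_{1/(2N)}^\infty\int_0^1|F|^2\,dx\,dy=\|\xi\|^2.
\end{equation}
The truncation of $f$ corresponds to $\xi_f:=((4\pi)^{-1/2}\lambda_f(n)e^{-\pi n/N})_{n\leq M}$. By Lemma~\ref{typical}(a) and Deligne's bound,
\begin{equation}\label{overlap}
N\pl\|\xi_f\|^2\pl N,\qquad\langle\xi_f,\Lambda_k\rangle\pg N.
\end{equation}
Let $\vartheta$ be the sign of $f$. Define $\bF=(F_s)_{s\in\PP^1(\FF_N)}$ by
\[F_\infty(z):=F(z),\qquad F_s(z):=\frac\vartheta NF\Bigl(\frac{z-s}N\Bigr)\quad(s\in\FF_N).\]
For $F=f$ these formulae give the functions $f_s$ of \S\ref{periods}.

Integral matrices of positive determinant prime to $N$ act on vector-valued functions by $(\bF|\gamma)_s:=F_{\gamma s}|_2\gamma$. The $\Gamma$-invariant functions correspond to functions of weight two for $\Gamma_0(N)$. Their squared Petersson norm is the integral of $|\cdot|^2\,dx\,dy$ over the standard fundamental domain $\cF$ of $\Gamma$. The Hecke operator $T_\ell$ is a sum of $\ell+1$ such actions, and its norm is at most $\ell+1$.

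Our $\bF$ is invariant under the translation subgroup $\Gamma_\infty$. Let $\bF^\natural$ be the $\Gamma$-invariant function that agrees with $\bF$ almost everywhere on $\cF$. With $\Sigma:=\{|x|\leq1/2,\ y\geq1/2\}$, define the \emph{defect}
\[\cE(\xi):=\int_\Sigma|\bF-\bF^\natural|^2\,dx\,dy+\sum_{\ell\in\cP}\|(T_\ell-a_f(\ell))\bF^\natural\|^2.\]
This is a Hermitian form on $\CC^M$. The Fourier tail of $f$ beyond $M$ is exponentially small in $P$, so $\cE(\xi_f)\ll N^{-100}$.

\begin{lemma}\label{gap}
For all $\xi\in\CC^M$ we have $\dist(\xi,\CC\xi_f)^2\ll P^3\cE(\xi)$.
\end{lemma}

\begin{proof}
Fix a smooth function $w\geq0$ with $w(y)=0$ for $y\leq3/5$ and $w(y)=1$ for $y\geq4/5$. With sums over $\gamma\in\Gamma_\infty\backslash\Gamma$, put
\[\psi(z):=\frac{w(\Im z)}{\sum_\gamma w(\Im\gamma z)},\qquad\bG:=\sum_\gamma(\psi\circ\gamma)\,\bF|\gamma,\qquad\bE:=\bF-\bF^\natural.\]
Then $\bG$ is smooth, invariant, and rapidly decaying at the cusp. As $\sum_\gamma\psi\circ\gamma=1$ and $\bF$ is holomorphic,
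\[\bG-\bF^\natural=\sum_\gamma(\psi\circ\gamma)\,\bE|\gamma,\qquad\bar\partial\bG=\sum_\gamma\bar\partial(\psi\circ\gamma)\,\bE|\gamma.\]
On $\cF$ only boundedly many $\gamma$ contribute, and the second sum vanishes for $y>2$. Hence
\[\|\bG-\bF^\natural\|^2+\int_\cF|y\bar\partial\bG|^2\,dx\,dy\ll\int_\Sigma|\bE|^2\,dx\,dy\leq\cE(\xi).\]

The lowering operator $y^2\bar\partial$ maps weight two to weight zero, and its kernel in $L^2$ is $S_2(\Gamma_0(N))$. Its product with its adjoint is a constant multiple of the Laplacian in weight zero, whose nonzero spectrum lies in $[3/16,\infty)$ by \cite{Se}. So the lowering operator is bounded below on the orthogonal complement of its kernel, uniformly in $N$. We obtain $H\in S_2(\Gamma_0(N))$ with $\|\bF^\natural-H\|^2\ll\cE(\xi)$.

Expanding $H$ in newforms and using Lemma~\ref{typical}(b), we find
\[\dist(H,\CC f)^2\leq\sum_{\ell\in\cP}\|(T_\ell-a_f(\ell))H\|^2\ll P^3\cE(\xi).\]
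The strip $\Sigma$ is covered by boundedly many translates of $\cF$. Thus, for some $\kappa\in\CC$,
\[\sum_{s\in\FF_N}\int_\Sigma|F_s-\kappa f_s|^2\,dx\,dy\ll P^3\cE(\xi).\]
By Parseval's identity as in \eqref{parseval}, the left-hand side is at least $\|\xi-\kappa\xi_f\|^2$.
\end{proof}

\subsection{Implementation}
Let $\sJ$ be the linear map $\xi\mapsto\int_\rho^{\rho+1}\bF(z)\,dz$. Then $\sJ\xi_f=e_f+O(N^{-100})$.

\begin{lemma}\label{ground}
The map $\sJ$ has scale $O(P)$. If \eqref{input} holds with $N^{-1}\leq\delta\leq P^{-3}$, then there is a unit vector $u=\xi_f/\|\xi_f\|+O(\delta P^2)$ such that $uu^*$ has scale $O(1)$.
\end{lemma}

\begin{proof}
Let $z=x+iy$ with $y\geq1/2$. The map $\xi\mapsto(F_s(z))_{s\in\FF_N}$ is a product of three maps. The first is diagonal, with entries of modulus
\[N^{-1}\sqrt{4\pi n}\,e^{-\pi n(2y-1)/N}\ll(P/Ny)^{1/2}.\]
The second sums over each residue class modulo $N$, and it has scale $\lceil P\rceil^{1/2}$. The third is $\sqrt N$ times the quantum Fourier transform modulo $N$. The remaining component $F_\infty(z)$ involves only $n\leq(\log N)^2$, up to a negligible error, with coefficients $O(e^{-ny})$. So $\xi\mapsto\bF(z)$ has scale $O(Py^{-1/2})$.

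To evaluate $\bF^\natural$ at a point, we reduce the point to $\cF$, evaluate $\bF$ there, and apply a permutation and an automorphy factor. Reduction raises the height of a point of $\Sigma$ by a factor of at most $4$. The Hecke translates of a point $z\in\cF$ reduce to height at most $\ell y$. Let $\tilde\cE$ be the defect with $\tilde a_\ell$ in place of $a_f(\ell)$. It follows that each integrand in $\tilde\cE$ is a Hermitian form whose matrix has scale $P^{O(1)}/y$.

The range $y>N^2$ is negligible. In the remaining range, the matrix entries and their derivatives are bounded by $N^{O(1)}$, away from $P^{O(1)}$ geodesic arcs where they may jump. So we can replace the integrals by Riemann sums in $(x,\log y)$, with mesh a large negative power of $N$. Since $\int_{1/2}^{N^2}dy/y\ll\log N$, the matrix $K$ of $\tilde\cE$ has scale $P^{O(1)}$. A Riemann sum also gives the claim on $\sJ$.

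By \eqref{parseval} we have $\|\bF^\natural\|^2\leq2\|\xi\|^2$, and hence
\[|\tilde\cE(\xi)^{1/2}-\cE(\xi)^{1/2}|\ll\delta P^{1/2}\|\xi\|.\]
Therefore the least eigenvalue of $K$ is $O(\delta^2P)=O(P^{-5})$. By Lemma~\ref{gap} and the min-max principle, all other eigenvalues are $\gg P^{-3}$. A lowest unit eigenvector $u$ satisfies $\cE(u)\ll\delta^2P$, so it is within $O(\delta P^2)$ of $\CC\xi_f$. We adjust its phase and apply Lemma~\ref{projector} with $\gamma=P^{-4}$.
\end{proof}

By \eqref{overlap} we have
\begin{equation}\label{overlap2}
|\langle u,\tilde\Lambda_k\rangle|\pg\sqrt N,
\end{equation}
while $uu^*\tilde\Lambda_k$ has scale $O(\sqrt N)$. Lemma~\ref{amplify}, repeated $O(\log N)$ times, prepares $u$ in time $P^{O(1)}$. This proves Theorem~\ref{thm3}.

\section{Proof of Theorem~\ref{thm1}}

We first show that the period matrices of \S\ref{periods} become sparse after a small part is removed. We then implement what remains and assemble the algorithm.

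\subsection{Counting short vectors}
Put $R:=2\sqrt{PX}$, so that $qD,dD\leq R^2$ and $R^3=8NP^{3/2}$. A vector is \emph{short} if its length is at most $2R$. A lattice of rank three is \emph{crowded} if it has more than $P^3$ short vectors and they do not all lie on a line. Using a reduced basis, we can cheaply decide whether a lattice is crowded. If it is not, it has at most $P^3$ primitive short vectors, and we can cheaply list them.

We apply this to the lattices $S_x$ and to the lattices
\[L_{s,t}:=\{Q=[a,b,c]\in\ZZ^3:Q(s)\equiv0\ (\mathrm{mod}\ N)\},\qquad|Q|^2:=a^2/t^2+b^2+t^2c^2,\]
which have covolume $N$. Here $s\in\PP^1(\FF_N)$, and $t=2^j/R$ takes $O(\log N)$ values in $[1/R,R]$. A simple form has \emph{type} $t$ if $tR/2<a\leq tR$.

For $D\in\cD$, a \emph{$D$-vector} of $S_x$ is an element of norm $qD$. A $D$-vector of $L_{s,t}$ is a simple form of type $t$ and discriminant $dD$. In both cases $D$-vectors are short and primitive.

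\begin{lemma}\label{count}
Fix $q$, $d$ and $t$. In each of the families $(S_x)_x$ and $(L_{s,t})_s$, the following bounds hold.
\begin{enumerate}
\item[(a)] The number of $D$-vectors, summed over $D\in\cD$ and over the crowded lattices, is $\pl N/P^3$.
\item[(b)] For given $D$, a crowded lattice contains $\pl1$ $D$-vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of our lattices has three independent short vectors, then it has $O(R^3/N)=O(P^{3/2})$ short vectors in total. So the short vectors of a crowded lattice span a plane. Let $Z$ be the covolume of the lattice in this plane. There are $O(R^2/Z)$ short vectors, and hence
\begin{equation}\label{Zbound}
Z\ll R^2/P^3.
\end{equation}
We claim that crowded lattices containing some $D$-vector have $Z\geq1$, and that
\begin{equation}\label{planes}
\#\{\text{such lattices with }Z\leq Z_0\}\pl Z_0+Z_0^3/N.
\end{equation}
Summing over dyadic ranges of $Z$ then bounds the count in (a) by $\pl R^2+R^6/(NP^6)\ll N/P^3$.

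In the case of $S_x$, let $v_1,v_2$ be a basis of the plane lattice. The commutator $v_1v_2-v_2v_1\in\cO_x$ has trace zero and norm $n=4Z^2$. The quotient of $\cO_x$ by its two-sided prime above $N$ is commutative, so $N\mid n$. By Eichler's embedding formula \cite[\S1]{Gr}, the number of $x$ such that $\cO_x$ contains a square root of $-n$ is $\pl\sqrt n$. Summing over multiples $n\leq4Z_0^2$ of $N$ gives \eqref{planes}.

In the case of $L_{s,t}$, write the plane as $n_1a+n_2b+n_3c=0$ with a primitive vector $\mathbf n\in\ZZ^3$. The integer points of the plane form a lattice of covolume
\[Z'=(t^2n_1^2+n_2^2+n_3^2/t^2)^{1/2}\geq1/R,\]
and $Z$ equals $Z'$ or $NZ'$. The second option contradicts \eqref{Zbound}. So every integer point of the plane lies in $L_{s,t}$. For $s=(s_1:s_2)$, this means that $\mathbf n$ is proportional to $(s_1^2,s_1s_2,s_2^2)$ modulo $N$. Thus $\mathbf n$ determines $s$, and $N\mid n_1n_3-n_2^2$.

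If $n_1n_3=0$, then $n_2=0$ because $|n_2|\leq Z<N$. The plane is then $a=0$ or $c=0$, and it contains no simple form. Otherwise $1\leq|n_1n_3|\leq Z^2$. There are $O(Z_0)$ choices for $n_2$ and $O(1+Z_0^2/N)$ choices for $n_1n_3-n_2^2$. The divisor bound now gives \eqref{planes}.

For (b), the $D$-vectors are representations of $qD$ or $dD$ by an integral binary form, with coefficients and variables of size $N^{O(1)}$. If the form is non-degenerate, there are $\pl1$ of them. It can be degenerate only for $L_{s,t}$ with $n_2^2=n_1n_3$. In that case all $Q$ in the plane have a common rational zero, so their discriminants are squares and there are no $D$-vectors.
\end{proof}

\subsection{The truncated matrices}
Let $\sG_q'$ and $\sC_d'$ be obtained from $\sG_q$ and $\sC_d$ by omitting the $D$-vectors of crowded lattices. Lemma~\ref{count} gives
\[\|\sG_q-\sG_q'\|_\HS^2+\|\sC_d-\sC_d'\|_\HS^2\pl N/P^3.\]
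There are $O(P)$ values of $q$ and of $d$. By Bessel's inequality and \eqref{trace}, all but $\pl N/P^2$ forms $f$ satisfy
\begin{equation}\label{truncation}
\|(\sG_q-\sG_q')^*\phi_f\|\leq1,\qquad\|(\sC_d-\sC_d')e_f\|\leq\|f\|\qquad\text{for all $q$ and $d$}.
\end{equation}

\begin{lemma}\label{scales}
The matrices $\sG_q'$ and $\sC_d'$ have scale $O(N^{1/6}P^3)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{sparse} with index sets of sizes $RP$ and $P^3$. This suffices, because $(RP^4)^{1/2}\log N\ll N^{1/6}P^3$.

For $\sC_d'$ we treat each type $t$ separately and let $\Omega$ be the set of contributing pairs $(Q,s)$. Given $s$, we index $Q$ by its position among the primitive short vectors of $L_{s,t}$. Given $D$, we index $(Q,s)$ by the integer $b$ with $|b|<R$, the position of $a$ among the divisors of $(dD-b^2)/4$, and one of the two roots of $Q$ modulo $N$. Both indexings are cheap to compute and to invert.

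For $\sG_q'$, let $\Omega$ consist of the contributing pairs $(x,v)$, with $v$ taken up to conjugation by $\cO_x^\times$. Each orbit has $w_x$ elements, so the weight is $w_x^{1/2}\omega_q(x,v)$. Given $x$, we again use the list of primitive short vectors. It remains to index the pairs with a given $D$.

By \eqref{Z}, there is a prime $r\in(P,2P]$ with $\chi_q(r)=\chi_D(r)=-\vartheta$; take the least one. The Hilbert symbol $(-qD,-Nr)$ equals $1$ at $2$, $q$ and $D$, and it equals $-1$ at $N$ and $\infty$. By reciprocity it equals $1$ at $r$. So the quaternion algebra $(-qD,-Nr)$ is isomorphic to $B$. By \cite{IRS}, an isomorphism between central simple $\QQ$-algebras of bounded dimension can be found in deterministic polynomial time, given oracles for factoring integers and polynomials over finite fields. We thus compute $v_0\in B$ with $v_0^2=-qD$, as a well-defined function of $D$.

Put $E:=\QQ(v_0)$ and $I_0:=\cO+\cO(1+v_0)/2$. By the Skolem--Noether theorem, the pairs $(x,v)$ with $\nrd v=qD$ correspond to the left $\cO$-ideals $I$ that are stable under right multiplication by $\cO_E$, taken modulo $E^\times$. Locally these ideals form a single orbit under the multiplicative group of $E$, except at $N$, where there are two orbits (cf.\ \cite[\S3]{Gr}). Hence they are uniquely of the form
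\[I=\mathfrak P^iI_0\mathfrak a,\qquad i\in\{0,1\},\]
where $\mathfrak P$ is the two-sided prime of $\cO$ above $N$, and $\mathfrak a$ is a fractional ideal of $E$. We index the pair by $i$ and the reduced form $[a,b,c]$ of the class of $\mathfrak a$. As before, we encode this form by $b$ and the position of $a$ among the divisors of $(b^2+qD)/4$.

From the index we compute $I$, then its canonical representative, and then $(x,v)$. Conversely, given $(x,v)$, linear algebra yields an element that conjugates $v$ to $v_0$, and hence $I$. The valuation of $\nrd I/\nrd I_0$ at $N$ determines $i$. Finally, $\mathfrak a=\{\alpha\in E:\mathfrak P^iI_0\alpha\subset I\}$. All these steps are cheap.
\end{proof}

\subsection{The algorithm}
Take $\delta:=N^{-1/6}P^{-6}$ in \eqref{input}. Let $f$ have sign $\vartheta$. Assume that $f$ satisfies Lemma~\ref{typical}, the bounds \eqref{truncation}, and Lemma~\ref{twists} for the three sets $\cD_1(P)$, $\cD_3(P)$ and $\cD$. This holds for almost all $f$.

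There are then $q\in\cD_1(P)$ and $d\in\cD_3(P)$ with $L_f(q),L_f(d)\geq1/\log N$, and we have $\sum_{D\in\cD}L_f(D)\pg X$. As $X^{3/2}=N$, Lemma~\ref{formulae} gives
\begin{equation}\label{large}
\|\sG_q^*\phi_f\|\pg P^{1/4},\qquad\|\sC_de_f\|\pg P^{1/4}\sqrt N.
\end{equation}
Suppose first that the triple $(\vartheta,q,d)$ is known.

\emph{Step 1: from weight $2$ to weight $3/2$.} By Lemmata~\ref{ground} and \ref{scales}, the map $\sC_d'\sJ$ has scale, and hence norm, $O(N^{1/6}P^4)$. Together with \eqref{truncation} and \eqref{overlap}, this gives
\[\Bigl\|\sC_d'\sJ u-\frac{\sC_de_f}{\|\xi_f\|}\Bigr\|\ll N^{1/6}P^6\delta+\frac{\|f\|}{\|\xi_f\|}\pl1.\]
The second vector on the left is a multiple of $\mathbf c_f$, of norm $\pg P^{1/4}$ by \eqref{large}. So the unit vector $\psi$ in the direction of $\sC_d'\sJ u$ is within $o(1)$ of the line $\CC\mathbf c_f$. By \eqref{overlap2}, the vector
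\[\sC_d'\,\sJ\,uu^*\tilde\Lambda_k\]
is a multiple of $\psi$ of norm at least $\sqrt N$. It has scale $O(N^{1/2+1/6}P^4)$. Lemma~\ref{amplify} produces $\psi$ with probability at least $1/4$, in time $N^{1/6}P^{O(1)}$.

\emph{Step 2: from weight $3/2$ to the quaternion algebra.} The matrix $\Pi_f\sG_q'$ has scale $O(N^{1/6}P^3)$, and it equals $\sigma\phi_fv^*$, where $v$ is a unit vector and $\sigma v=(\sG_q')^*\phi_f$. By \eqref{truncation}, \eqref{large} and Lemma~\ref{formulae}, we have $\sigma\geq1$, and $v$ is within $o(1)$ of the same line $\CC\mathbf c_f$. Hence $|\langle v,\psi\rangle|=1-o(1)$. Applied to $\psi$ with $\sigma_0=1$, Lemma~\ref{amplify} produces $\phi_f$ with probability at least $1/5$, in time $N^{1/6}P^{O(1)}$.

As $(\vartheta,q,d)$ is not known, we run both steps $O(\log N)$ times for each of the $O(P^2)$ possible triples. We stop at the first success of Step~2. A wrong triple does no harm: the circuit for $\Pi_f$ does not depend on the triple, so every success of Step~2 yields $\phi_f$. The total time is $N^{1/6}P^{O(1)}$, and the space is $P^{O(1)}$. This proves Theorem~\ref{thm1}.

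\subsection{Proof of Corollary~\ref{cor1}}
Since $T_\ell$ has scale $P^{O(1)}$, Hamiltonian simulation \cite{GSLW} and phase estimation measure its eigenvalue on $\phi_f$ to within $\delta$ in time $P^{O(1)}/\delta$. The failure probability and the disturbance of the state can be made $O(N^{-2})$. Doing this for all $\ell\in\cP$ gives the input \eqref{input}, which is all that the algorithm uses. This proves (a).

For (b), prepare $|\cX|^{-1/2}\sum_x|x\rangle|x\rangle$. This state equals $|\cX|^{-1/2}\sum_\phi\phi\otimes\phi$, where $\phi$ runs over the real eigenbasis. Measure the eigenvalues on the first factor as above. With probability $1-o(1)$, the outcome satisfies \eqref{input} for a form $f$ to which Theorem~\ref{thm1} applies. By Lemma~\ref{typical}(b), the remaining state is then $\phi_f\otimes\phi_f$, up to a negligible error. Theorem~\ref{thm1} supplies the third copy.

\end{document}
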